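\documentclass[reqno,10pt]{amsart}

\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ed}{^{\epsilon,\delta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Global convergence of a two-parameter relaxation]{Global-in-time convergence of velocity and pressure for a hyperbolic relaxation of the Navier-Stokes equations with two independent parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q30, 76D05; Secondary 35B25, 35L45}
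\keywords{Incompressible Navier-Stokes equations, relaxation approximations, artificial compressibility, pressure convergence, subcharacteristic condition}

\begin{abstract}
We study the hyperbolic approximation of the incompressible Navier-Stokes equations that combines artificial compressibility, with parameter $\epsilon$, and stress relaxation, with parameter $\delta$. Its pressure was known to converge on bounded time intervals when $\delta=o(\sqrt\epsilon)$. We remove both restrictions on $\mathbb T^2$ and $\mathbb T^3$. For prepared data with zero mean velocity, near any global smooth flow, the solution is global and both velocity and pressure converge uniformly in time at the optimal rate $\epsilon+\delta$, with no relation between $\epsilon$ and $\delta$. For more general data we bound the pressure error from above and below, and find a necessary and sufficient condition for its convergence. A mean velocity $m$ leaves the results on bounded intervals unchanged, while the threshold for the uniform-in-time results is exactly $4|m|^2\delta(\epsilon+\delta)=\epsilon$.
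\end{abstract}

\maketitle

\section{Introduction}

On the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d=2,3$, the incompressible Navier-Stokes equations with unit viscosity can be written as
\begin{equation}\label{eq:ns}
\left\{\ \begin{aligned}
&\nabla\cdot u^{NS}=0,\\
&\partial_tu^{NS}+\nabla\cdot U^{NS}+\nabla p^{NS}=0,\\
&U^{NS}=u^{NS}\otimes u^{NS}-\nabla u^{NS},
\end{aligned}\right.
\end{equation}
where $p^{NS}$ has zero mean. The first and the last of these equations are constraints, and each has a well-known relaxation. The artificial compressibility method of Chorin and Temam \cite{chorin,temam} turns the first into an evolution equation for the pressure. Brenier, Natalini and Puel \cite{BNP} turned the last into an evolution equation for the stress; their model was studied further in \cite{PR,hachicha1}, and a variant with penalized divergence in \cite{hachicha2}.

Huang, Rohde, Yong and Zhang \cite{HRYZ} relaxed both constraints and obtained the semilinear hyperbolic system
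\begin{equation}\label{eq:relax}
\left\{\ \begin{aligned}
&\epsilon\partial_tp\ed+\nabla\cdot u\ed=0,\\
&\partial_tu\ed+\nabla\cdot U\ed+\nabla p\ed=0,\\
&\delta\partial_tU\ed+\nabla u\ed=u\ed\otimes u\ed-U\ed,\\
&(p\ed,u\ed,U\ed)(0,\cdot)=(p_0,u_0,U_0).
\end{aligned}\right.
\end{equation}
On $\mathbb T^2$ they proved that the lifespan $T_{\epsilon,\delta}$ is at least of order $|\log(\epsilon+\delta)|$ and that the velocity converges. For $\delta\le C\sqrt\epsilon$ and prepared data, their Theorem 2.4 gives
\begin{equation}\label{eq:old}
\sup_{0<t<T}\left(\|u\ed-u^{NS}\|_{H^1}+\sqrt\epsilon\,\|p\ed-p^{NS}\|_{H^1}\right)\le C_T(\epsilon+\delta),\qquad T<\infty .
\end{equation}
The pressure error is thus $O(\sqrt\epsilon+\delta/\sqrt\epsilon)$, which is small only if $\delta=o(\sqrt\epsilon)$. More general relations between the parameters were left as a problem.

Huang, Rohde and Zhang \cite{HRZ} extended \eqref{eq:old} to $\mathbb T^3$ under the same restriction. They also proved velocity convergence on bounded intervals for certain perturbations of order one in $L^\infty$ when $\epsilon$ is small compared with $\delta$. Wang and Lin \cite{WL1} showed that, for $\delta^2\ll\epsilon\ll\delta$, the pressure converges after the solution of a stiff linear problem is subtracted. In their setting they left open a criterion on the data for convergence of the pressure itself. In \cite{WL2} they treated concentrated data on $\mathbb T^3$ for $\epsilon\simeq\delta$, and obtained global solutions near the zero flow in that regime. As far as we know, convergence of the pressure has not been proved in any regime with $\delta\gtrsim\sqrt\epsilon$, and no estimate near a general flow is uniform in time.

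In this paper $\epsilon$ and $\delta$ are independent. We prove global existence and a uniform-in-time form of \eqref{eq:old} near any global smooth flow, provided that the mean velocity satisfies a subcharacteristic condition. We then remove the weight $\sqrt\epsilon$ from the pressure, and show that the remaining error is governed by an explicit acoustic defect of the data. Examples show that neither the subcharacteristic condition nor our smallness condition can be dropped.

Two observations drive the proof. First, the acoustic and shear modes of wave number $\kappa$ are damped at rates $\nu^2$ for explicit $\nu$, and a stress source excites them with strength at most $\nu$. The Duhamel kernel for the velocity is therefore bounded in $L^2(0,\infty)$ uniformly in $\kappa,\epsilon,\delta$, even though the acoustic damping degenerates when $\epsilon\ll\delta^2$. Second, the pressure of the incompressible relaxed system, $\epsilon=0$, can be controlled in $W^{1,1}$ in time without loss of derivatives. This is exactly the norm needed to compare it with $p\ed$.

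Several tools are borrowed. An intermediate system was first used for \eqref{eq:relax} in \cite{HRYZ}; ours is a different, nonlinear one, of the type in \cite{BNP}. The splitting into longitudinal and transverse modes, cross terms in the style of \cite{SK}, and the corrector $\epsilon\nabla\psi$ below appear in \cite{WL2}. We use time-frequency norms as in \cite{CL}, a smallness condition modelled on \cite{LL}, and the instability argument of \cite{GS}. The subcharacteristic condition is classical in relaxation theory \cite{liu}.

Section \ref{sec:main} states the results and four lemmas, which are proved in the appendices. Section \ref{sec:u} treats existence and the velocity, Section \ref{sec:p} the pressure, and Section \ref{sec:sharp} the examples. Section \ref{sec:concl} concludes.

Our notation is as follows. We write $(\nabla u)_{ij}=\partial_ju_i$, $(\nabla\cdot U)_i=\partial_jU_{ij}$, $\dive^2U=\partial_i\partial_jU_{ij}$ and $B(u,v)=u\otimes v+v\otimes u$. The Leray projection is $\mathbb P$. Fourier coefficients are indexed by $k\in2\pi\mathbb Z^d$; for $k\neq0$ we put $\kappa=|k|$, $n=k/\kappa$ and $\Pi=I-n\otimes n$. The letter $Y$ denotes either $H^s$, $s\ge0$, or the Wiener algebra $A\subset L^\infty$ with norm $\sum_k|\hat f(k)|$, in which case $s=0$. Functions are identified with their sequences of Fourier coefficients. On a time interval, which is $(0,T)$ unless indicated, we set
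\[
|f|_r(k)=\|\hat f(\cdot,k)\|_{L^r_t},\qquad \|f\|_{r,Y}=\big\|\,|f|_r\,\big\|_Y .
\]
Thus $\sup_t\|f\|_{H^s}\le\|f\|_{\infty,H^s}\le C\sup_t\|f\|_{H^{s+2}}$. Constants $C$ may depend on $u^{NS}$, $T$, $Y$ and the numbers $\gamma,M$ below, but never on $\epsilon$, $\delta$ or the data of \eqref{eq:relax}.

\section{Main results}\label{sec:main}

Fix $0<T\le\infty$ and a smooth solution of \eqref{eq:ns} on $[0,T]$, where $[0,\infty]$ means $[0,\infty)$. For $d=2$, every smooth solenoidal datum $u_0^{NS}$ is admissible with $T=\infty$. Let $\epsilon,\delta\in(0,1]$, let the data $(p_0,u_0,U_0)$ be smooth, possibly depending on $(\epsilon,\delta)$, and put
\[
\tau=\epsilon+\delta,\qquad c=\Big(\frac1\epsilon+\frac1\delta\Big)^{1/2},\qquad m=\int_{\mathbb T^d}u_0\,dx,\qquad \Gamma=2|m|\delta c .
\]
The largest characteristic speed of \eqref{eq:relax} is $c$. In a direction $n$, the inviscid equilibrium system at $u=m$ has the acoustic speeds $m\cdot n\pm\sqrt{(m\cdot n)^2+1/\epsilon}$. These lie in $(-c,c)$ for all $n$ exactly when $\Gamma<1$.

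For $k\ne0$ define
\[
\nu_\perp=\min\{\kappa,\delta^{-1/2}\},\qquad \nu_\parallel=\min\{\kappa,(\delta c)^{-1}\}.
\]
They satisfy
\begin{equation}\label{eq:nu}
\nu_\perp\ge1,\qquad\delta\nu_\perp\le\sqrt\delta,\qquad \delta\nu_\parallel\le c^{-1}\le\min\{\sqrt\epsilon,\sqrt\delta\},\qquad \sqrt\epsilon/\nu_\parallel\le\sqrt\epsilon+\delta .
\end{equation}
The \emph{shear defect} and the \emph{acoustic defect} of the data are the sequences
\begin{align*}
D_\perp&=\big|\Pi(\hat u_0-\hat u_0^{NS})\big|+\delta\nu_\perp\big|\Pi(\hat U_0-\hat U_0^{NS})n\big|,\\
D_\parallel&=\big|\hat p_0-\hat p_0^{NS}\big|+\frac{\big|ik\cdot\hat u_0+\epsilon\,\partial_t\hat p^{NS}|_{t=0}\big|}{\sqrt\epsilon\,\kappa}+\frac{\delta\nu_\parallel}{\sqrt\epsilon}\big|n\cdot(\hat U_0-\hat U_0^{NS})n\big|,
\end{align*}
completed by $D_\perp(0)=|m-\int u_0^{NS}dx|$ and $D_\parallel(0)=|\int p_0\,dx|$. We abbreviate
\[
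S_Y=\|D_\perp\|_Y+\epsilon+\delta .
\]
Smallness will be required only of
\begin{equation}\label{eq:K}
\mathcal K_T=D_\perp(0)+\sum_{k\neq0}\Big(\frac{D_\perp}{\nu_\perp}+\frac{\sqrt\epsilon\,D_\parallel}{\nu_\parallel+T^{-1/2}}\Big)
\le\|D_\perp\|_A+\min\{\sqrt{\epsilon T},\sqrt\epsilon+\delta\}\|D_\parallel\|_A .
\end{equation}

\begin{theorem}\label{thm:u}
Let $0<\gamma<1$. If $T=\infty$, assume $\Gamma\le\gamma$. There is $\eta>0$, depending only on $u^{NS}$, $T$ and $\gamma$, such that if $\mathcal K_T+\epsilon+\delta\le\eta$, then \eqref{eq:relax} has a smooth solution on $[0,T]$, and for every $Y$
\begin{equation}\label{eq:uest}
\|u\ed-u^{NS}\|_{\infty,Y}+\sqrt\epsilon\,\|p\ed-p^{NS}\|_{\infty,Y}\le C\big(S_Y+\sqrt\epsilon\,\|D_\parallel\|_Y\big).
\end{equation}
\end{theorem}

No relation between $\epsilon$ and $\delta$ is imposed if $T<\infty$ or if $m=0$.

\begin{remark}
The hypotheses on the data in \cite[Theorems 2.1, 2.2 and 2.4]{HRYZ} imply, by interpolation, that $\|D_\perp\|_A+\sqrt\epsilon\|D_\parallel\|_A\to0$. They bound the right side of \eqref{eq:uest} by $C\sqrt\tau$ for $Y=L^2$ in the first two theorems, and by $C\tau$ for $Y=H^1$ in the third. Hence Theorem \ref{thm:u} contains their error estimates, and yields \eqref{eq:old} without the assumption $\delta\le C\sqrt\epsilon$. If $\delta\le C\sqrt\epsilon$ and $\Gamma\le\gamma$, which is automatic for $\delta=o(\sqrt\epsilon)$, the same data give $T_{\epsilon,\delta}=\infty$ and constants independent of time.
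\end{remark}

We measure the pressure error, without a weight, in the natural norm for acoustic waves:
\[
\mathcal P_Y=\|p\ed-p^{NS}\|_{\infty,Y}+\sqrt\epsilon\,\big\|(-\Delta)^{-1/2}\partial_t(p\ed-p^{NS})\big\|_{\infty,Y}.
\]

\begin{theorem}\label{thm:p}
In the setting of Theorem \ref{thm:u}, assume also that $\|D_\perp\|_A+\sqrt\epsilon\|D_\parallel\|_A\le M$ for some $M$. Then
\begin{equation}\label{eq:upper}
\mathcal P_Y\le C\|D_\parallel\|_Y+C\big(1+\|D_\parallel\|_A\big)S_Y .
\end{equation}
Conversely, if $\tau$ is small enough, depending also on $Y$ and $M$, then
\begin{equation}\label{eq:lower}
\|D_\parallel\|_Y\le C\,(\mathcal P_Y+S_Y).
\end{equation}
\end{theorem}

In particular, $\mathcal P_A+S_A$ and $\|D_\parallel\|_A+S_A$ are comparable. The data in the next statement have $D_\perp=D_\parallel=0$, so it follows at once.

\begin{corollary}\label{cor:rate}
Take $p_0=p_0^{NS}$, $U_0=U_0^{NS}$ and $u_0=u_0^{NS}+\epsilon\nabla(-\Delta)^{-1}\partial_tp^{NS}|_{t=0}$. If $T=\infty$, assume $\Gamma\le\gamma<1$. Then for all small $\epsilon,\delta$ and every $s$,
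\[
\sup_{0<t<T}\left(\|u\ed-u^{NS}\|_{H^s}+\|p\ed-p^{NS}\|_{H^s}\right)\le C(\epsilon+\delta).
\]
\end{corollary}

For the simpler choice $u_0=u_0^{NS}$ we have $\|D_\parallel\|_Y\le C\sqrt\epsilon$. The velocity error is then still $O(\epsilon+\delta)$, and the pressure error is $O(\sqrt\epsilon+\delta)$.

\begin{remark}
No choice of data improves the rate in Corollary \ref{cor:rate} if $\partial_tp^{NS}\not\equiv0$ and $\partial_t^2u^{NS}\not\equiv0$. Indeed, let $\mathcal E\le1$ be its left side for $s=0$. Pairing the first equation of \eqref{eq:relax} with a test function $\varphi$ gives $\epsilon\la\partial_tp^{NS},\varphi\ra=O(\mathcal E)$. Pairing
\[
(1+\delta\partial_t)(\partial_tu\ed+\nabla p\ed)=\Delta u\ed-\nabla\cdot(u\ed\otimes u\ed)
\]
with a solenoidal test field $\varphi$ gives $\delta\la\partial_t^2u^{NS},\varphi\ra=O(\mathcal E)$. Hence $\epsilon+\delta\le C\mathcal E$.
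\end{remark}

For uniformly smooth data we can decide exactly when the pressure converges.

\begin{corollary}\label{cor:iff}
Let $T<\infty$, and let $(\epsilon,\delta)\to0$ along an arbitrary sequence. Suppose that $(p_0,u_0,U_0)$ is bounded and $u_0\to u_0^{NS}$ in every $H^s$. Then $p\ed\to p^{NS}$ in $C([0,T];H^s)$ for every $s$ if and only if
\begin{equation}\label{eq:iff}
p_0-p_0^{NS}\to0,\qquad \frac{\dive u_0}{\sqrt\epsilon}\to0,\qquad \min\Big\{1,\frac\delta{\sqrt\epsilon}\Big\}\dive^2(U_0-U_0^{NS})\to0
\end{equation}
in every $H^s$. If \eqref{eq:iff} holds, $u^{NS}$ is global and $\Gamma\le\gamma<1$, then the convergence is uniform on $[0,\infty)$.
\end{corollary}

For the data $(p_0^{NS},u_0^{NS},U_0^{NS}+\varphi I)$ with a fixed nonconstant $\varphi$, condition \eqref{eq:iff} says precisely that $\delta=o(\sqrt\epsilon)$. So the restriction in \cite{HRYZ} is the price of an unprepared longitudinal stress, and it disappears once that stress is prepared.

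Our last result shows that the two hypotheses of Theorem \ref{thm:u} for $T=\infty$ are needed.

\begin{theorem}\label{thm:sharp}
Fix $\epsilon,\delta\in(0,1]$.

\textup{(i)} Let $u^{NS}\equiv m$ with $\Gamma>1$. There are data with mean velocity $m$, arbitrarily close to $(0,m,m\otimes m)$ in $C^\infty$, for which
\[
\sup_{t<T_{\epsilon,\delta}}\|u\ed-m\|_{L^2}\ge10^{-3}(1-\Gamma^{-1})|m|.
\]

\textup{(ii)} Let $u^{NS}\equiv0$. There is an absolute constant $K_0$ with the following property. For every $L$ there are smooth data with $m=0$, $\mathcal K_\infty\le K_0$ and $\|u_0\|_{L^\infty}=2/(\delta c)$ for which, by the time $2(\delta c)^2$, the solution has blown up or $\|u\ed\|_{L^\infty}$ has exceeded $L$.
\end{theorem}

The proofs rest on four lemmas. The first two concern the norms $\|\cdot\|_{r,Y}$.

\begin{lemma}\label{lem:prod}
On any time interval, and for $r\in\{2,\infty\}$,
\begin{subequations}
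\begin{align}
\|fg\|_{1,A}&\le\|f\|_{2,A}\|g\|_{2,A},\label{eq:pa}\\
\|fg\|_{r,Y}&\le C\big\|\la k\ra^s|f|_r\big\|_A\|g\|_{\infty,Y},\label{eq:pb}\\
\|fg\|_{r,Y}&\le C\big(\|f\|_{r,A}\|g\|_{\infty,Y}+\|f\|_{r,Y}\|g\|_{\infty,A}\big),\label{eq:pc}\\
\|f\otimes f\|_{r,Y}&\le C\|f\|_{r,A}\|f\|_{\infty,Y}.\label{eq:pd}
\end{align}
\end{subequations}
\end{lemma}

\begin{lemma}\label{lem:gron}
Let $\mathcal N(t',t)=\sum_j\|g_j\|_{L^2(t',t)}$ for countably many functions $g_j$, with $\mathcal N(0,T')\le N_0$. Let $X:[0,T']\to[0,\infty)$ be nondecreasing and satisfy
\[
X(t)\le X_0+\mathcal N(0,t')X(t')+\mathcal N(t',t)X(t),\qquad0\le t'\le t\le T'.
\]
Then $X(T')\le C(N_0)X_0$.
\end{lemma}

The other two concern a single Fourier mode. In both, $\kappa\ge2\pi$, the real number $\mu$ satisfies $2|\mu|\delta c\le\gamma<1$, and $\|\cdot\|_r$ is the norm of $L^r(0,T)$. The constants do not depend on $\kappa$ or $T$.

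\begin{lemma}\label{lem:ac}
If
\begin{equation}\label{eq:ac}
\epsilon\dot q+i\kappa a=\epsilon f,\qquad\dot a+i\kappa(q+\sigma)=0,\qquad\delta\dot\sigma+\sigma+i\kappa a=2\mu a+h,
\end{equation}
then, with $C=C(\gamma)$,
\begin{multline*}
\sqrt\epsilon\|q\|_\infty+\|a\|_\infty+\nu_\parallel\|a\|_2\\
\le C\Big(\sqrt\epsilon|q(0)|+|a(0)|+\delta\nu_\parallel|\sigma(0)|+\sqrt\epsilon\|f\|_1+\min\{\|h\|_2,\nu_\parallel\|h\|_1\}\Big).
\end{multline*}
\end{lemma}

For a function $f$ on $(0,T)$, extended by zero to $t<0$, we define its variation at scale $\delta$ by
\[
[f]=\frac1\delta\sup_{0<\theta\le\delta}\int_0^T|f(t)-f(t-\theta)|\,dt .
\]
Directly from the definition,
\begin{equation}\label{eq:var}
[f]\le\min\Big\{|f(0)|+\|\dot f\|_1,\frac2\delta\|f\|_1\Big\},\qquad[fg]\le[f]\|g\|_\infty+\|f\|_\infty[g].
\end{equation}

\begin{lemma}\label{lem:sh}
Let
\begin{equation}\label{eq:sh}
\dot y+i\kappa Z=0,\qquad\delta\dot Z+Z+i\kappa y=\mu y+F,
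\end{equation}
and put $D=|y(0)|+\delta\nu_\perp|Z(0)|$. Then, with $C$ depending only on $\gamma$ and a bound for $|\mu|$,
\[
\|y\|_\infty+\nu_\perp\|y\|_2\le C\big(D+\min\{\|F\|_2,\nu_\perp\|F\|_1\}\big),\qquad[y]\le C\big(D+\nu_\perp\|F\|_1\big).
\]
\end{lemma}

\section{Global existence and convergence of $u^{\epsilon,\delta}$}\label{sec:u}

We use two standard facts. First, \eqref{eq:relax} is symmetrizable hyperbolic, so it has a unique local smooth solution \cite{kato}. By the inequality $\|u\otimes u\|_{H^s}\le C\|u\|_{L^\infty}\|u\|_{H^s}$, this solution continues as long as $u\ed$ stays bounded. Second, if $T=\infty$, then $p^{NS}$ and $u^{NS}-\int u_0^{NS}dx$ decay exponentially together with all their derivatives. Indeed, by the energy identity $\|\nabla u^{NS}\|_{L^2}$ becomes arbitrarily small at some time, and the small-data theory then applies in the frame moving with the mean.

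We first build a reference state with the correct mean. Let $m'=m-\int u_0^{NS}dx$, so that $|m'|=D_\perp(0)\le1$. The Galilean transform
\[
\bar u(t,x)=m'+u^{NS}(t,x-m't),\qquad\bar p(t,x)=p^{NS}(t,x-m't),\qquad\bar U=\bar u\otimes\bar u-\nabla\bar u
\]
solves \eqref{eq:ns}. Since $|e^{-ik\cdot m't}-1|\le\kappa|m'|t$, we have, also for $T=\infty$,
\begin{equation}\label{eq:gal}
\|(\bar u-u^{NS},\ \bar p-p^{NS},\ \partial_t\bar p-\partial_tp^{NS})\|_{\infty,Y}\le C|m'|.
\end{equation}
With $\psi=(-\Delta)^{-1}\partial_t\bar p$, set
\[
p^*=\bar p,\qquad u^*=\bar u+\epsilon\nabla\psi,\qquad U^*=\bar U-\epsilon\,\partial_t\psi\,I .
\]
This triple satisfies the first two equations of \eqref{eq:relax} exactly. Its residual in the third is
\[
R=u^*\otimes u^*-U^*-\nabla u^*-\delta\partial_tU^*=u^*\otimes u^*-\bar u\otimes\bar u+\epsilon(\partial_t\psi\,I-\nabla^2\psi)-\delta\partial_tU^* .
\]
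Let $m_*=m$ if $T=\infty$, let $m_*=0$ otherwise, and put $b=u^*-m_*$. In both cases $2|m_*|\delta c\le\gamma$, and for some $\alpha>0$ and all $N$,
\begin{equation}\label{eq:bR}
|\hat b|+|\partial_t\hat b|+\tau^{-1}\big(|\hat R|+|\partial_t\hat R|\big)\le C_Ne^{-\alpha t}\la k\ra^{-N}\quad\text{on }[0,T].
\end{equation}

The error $(q,v,V)=(p\ed-p^*,u\ed-u^*,U\ed-U^*)$ solves
\begin{equation}\label{eq:err}
\left\{\ \begin{aligned}
&\epsilon\partial_tq+\nabla\cdot v=\epsilon f,\\
&\partial_tv+\nabla\cdot V+\nabla q=0,\\
&\delta\partial_tV+V+\nabla v=B(m_*,v)+H,
\end{aligned}\right.
\end{equation}
with $\int v\,dx=0$ and
\begin{equation}\label{eq:H}
f=0,\qquad H=B(b,v)+v\otimes v+R .
\end{equation}
For any solution of \eqref{eq:err} and $k\neq0$, write
\[
a=n\cdot\hat v,\qquad\sigma=n\cdot\hat Vn,\qquad y=\Pi\hat v,\qquad Z=\Pi\hat Vn,
\]
and let $D_\perp^*$ and $D_\parallel^*$ be the initial values of
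\[
|y|+\delta\nu_\perp|Z|\qquad\text{and}\qquad|\hat q|+\epsilon^{-1/2}\big(|a|+\delta\nu_\parallel|\sigma|\big).
\]
At $k=0$ we put $D^*_\perp=0$ and $D^*_\parallel=|\int q\,dx|$. For our error, $U^*(0)-U_0^{NS}$ is $O(|m'|+\epsilon)$ in every $H^s$, and $\nabla\cdot v=\nabla\cdot u\ed+\epsilon\partial_t\bar p$. Hence, by \eqref{eq:nu} and \eqref{eq:gal},
\begin{equation}\label{eq:DD}
|D^*_\perp-D_\perp|+|D^*_\parallel-D_\parallel|\le C_N(|m'|+\epsilon)\la k\ra^{-N}.
\end{equation}

\begin{proposition}\label{prop:lin}
Let $(q,v,V)$ solve \eqref{eq:err} on $(0,t)\subset(0,T)$, where $f$ and $v$ have zero mean. Then on $(0,t)$, for every $k$,
\begin{equation}\label{eq:L1}
\sqrt\epsilon|q|_\infty+|v|_\infty\le C\big(D^*_\perp+\sqrt\epsilon D^*_\parallel+\sqrt\epsilon|f|_1+|H|_2\big).
\end{equation}
If $f=0$, then for $k\ne0$ also
\begin{equation}\label{eq:L2}
|v|_2\le C\Big(\frac{D^*_\perp}{\nu_\perp}+\frac{\sqrt\epsilon D^*_\parallel}{\nu_\parallel+T^{-1/2}}+|H|_1\Big).
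\end{equation}
\end{proposition}

\begin{proof}
At $k=0$, $\hat q$ is constant and $\hat v=0$. For $k\neq0$ put $\mu=m_*\cdot n$. Since $B(m_*,\hat v)n=am_*+\mu\hat v$, the triple $(\hat q,a,\sigma)$ solves \eqref{eq:ac} with $h=n\cdot\hat Hn$, and $(y,Z)$ solves \eqref{eq:sh} with $F=\Pi\hat Hn+a\Pi m_*$.

Lemma \ref{lem:ac} gives the longitudinal part of \eqref{eq:L1}. Together with $\|a\|_2\le\sqrt T\|a\|_\infty$, it also gives that of \eqref{eq:L2}. Lemma \ref{lem:sh} and linearity give the transverse parts, up to an additional term $C|m_*|\|a\|_2$. In \eqref{eq:L2} this term has just been estimated. In \eqref{eq:L1} we use $|m_*|\le C\nu_\parallel$, which follows from $|m_*|\le C$ and $2|m_*|\delta c\le1$, and apply Lemma \ref{lem:ac} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:u}]
Let $T'<\min\{T,T_{\epsilon,\delta}\}$, and let $X(t)$ be the norm $\|v\|_{2,A}$ on $(0,t)$. Sum \eqref{eq:L2} over $k$, and use \eqref{eq:pa}, \eqref{eq:nu} and \eqref{eq:bR}--\eqref{eq:DD}. Splitting the time interval at $t'$ in the term $B(b,v)$, we obtain
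\[
X(t)\le C\big(\mathcal K_T+\tau+X(T')^2\big)+\mathcal N(0,t')X(t')+\mathcal N(t',t)X(t),\qquad t'\le t\le T',
\]
where $\mathcal N$ is $C\|b\|_{2,A}$ on the indicated interval. Lemma \ref{lem:gron} yields
\[
X(T')\le C_1\big(\mathcal K_T+\tau+X(T')^2\big),
\]
with $C_1\ge1$ independent of $T'$. Take $\eta\le1/(8C_1^2)$. Then $X$ cannot take the value $2C_1\eta$. Since $X$ is continuous and $X(0)=0$, it follows that
\begin{equation}\label{eq:v2}
\|v\|_{2,A}\le2C_1\eta\le1 .
\end{equation}

Next let $X(t)$ be $\sqrt\epsilon\|q\|_{\infty,Y}+\|v\|_{\infty,Y}$ on $(0,t)$. By \eqref{eq:L1}, \eqref{eq:pb} and \eqref{eq:pd}, it satisfies the hypothesis of Lemma \ref{lem:gron} with
\[
X_0=C\big(S_Y+\sqrt\epsilon\|D_\parallel\|_Y\big),\qquad\mathcal N=C\big\|\la k\ra^s|b|_2\big\|_A+C\|v\|_{2,A}.
\]
This $\mathcal N$ is bounded by \eqref{eq:bR} and \eqref{eq:v2}. Hence, uniformly in $T'$,
\begin{equation}\label{eq:vinf}
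\sqrt\epsilon\|q\|_{\infty,Y}+\|v\|_{\infty,Y}\le C\big(S_Y+\sqrt\epsilon\|D_\parallel\|_Y\big).
\end{equation}
The case $Y=A$ bounds $u\ed$ in $L^\infty$, so the solution exists on $[0,T]$. Finally, \eqref{eq:uest} follows from \eqref{eq:vinf}, \eqref{eq:gal} and $u^*-\bar u=\epsilon\nabla\psi$.
\end{proof}

\section{The proof of Theorem \ref{thm:p}}\label{sec:p}

Estimate \eqref{eq:vinf} charges the shear defect and the residual to the pressure with a factor $\epsilon^{-1/2}$. To avoid this, we let an incompressible system carry both of them:
\begin{equation}\label{eq:inter}
\left\{\ \begin{aligned}
&\nabla\cdot w=0,\\
&\partial_tw+\nabla\cdot W+\nabla r=0,\\
&\delta\partial_tW+W+\nabla w=B(m_*,w)+H^w,\qquad H^w=B(b,w)+w\otimes w+R.
\end{aligned}\right.
\end{equation}
Here $r$ has zero mean, so $\hat r=-n\cdot\hat Wn$ for $k\ne0$. The data are $w(0)=\mathbb Pv(0)$ and $\hat W(0)=\hat V(0)-\sigma(0)\,n\otimes n$, with $\hat W(0)=\hat V(0)$ at $k=0$. In particular $r(0)=0$. After $r$ is eliminated, \eqref{eq:inter} is a semilinear system whose principal part is skew-adjoint for the norm $(\|w\|_{H^s}^2+\delta\|W\|_{H^s}^2)^{1/2}$. It therefore has the same local theory as \eqref{eq:relax}.

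\begin{proposition}\label{prop:inter}
Under the assumptions of Theorem \ref{thm:p}, with $\eta$ decreased if necessary, \eqref{eq:inter} has a smooth solution on $[0,T]$, and
\[
\|w\|_{2,A}\le1,\qquad\|w\|_{2,Y}+\|\partial_tr\|_{1,Y}\le CS_Y .
\]
\end{proposition}

\begin{proof}
For $k\neq0$, the pair $(\hat w,\Pi\hat Wn)$ solves \eqref{eq:sh} with $F=\Pi\hat H^wn$ and $D=D_\perp^*$. By Lemma \ref{lem:sh}, $w$ satisfies \eqref{eq:L1} and \eqref{eq:L2} with $H=H^w$ and with $q$, $f$, $D^*_\parallel$ omitted. The proof of Theorem \ref{thm:u} therefore gives existence on $[0,T]$, together with
\[
\|w\|_{2,A}\le1,\qquad\|w\|_{\infty,Y}\le CS_Y .
\]
Then $\|H^w\|_{2,Y}\le CS_Y$ by \eqref{eq:pb} and \eqref{eq:pd}, and Lemma \ref{lem:sh} gives
\begin{equation}\label{eq:w2}
\|w\|_{2,Y}\le\big\|\nu_\perp|w|_2\big\|_Y\le CS_Y .
\end{equation}

We now estimate the variation in time. The weight $\varrho(k)=\nu_\perp(k)\la k\ra^s$, with $\varrho(0)=0$, satisfies $\varrho(k)\le C\varrho(l)\la k-l\ra^{s+1}$ for $l\neq0$, and $\varrho(k)\le C\varrho(l)$ for $|l|\ge|k-l|$. We use the first inequality for $B(b,w)$ and the second for $w\otimes w$. As $w$ has zero mean, the bound $|fg|_1\le|f|_2*|g|_2$ and Young's inequality give
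\[
\big\|\nu_\perp|H^w|_1\big\|_Y\le C\big(1+\|w\|_{2,A}\big)\big\|\nu_\perp|w|_2\big\|_Y+C\tau\le CS_Y .
\]
Write $[w]$ for the sequence $k\mapsto[\hat w(\cdot,k)]$. The second estimate of Lemma \ref{lem:sh} shows that $\|[w]\|_Y\le CS_Y$. By \eqref{eq:var},
\[
[H^w]\le2\big([b]*|w|_\infty+|b|_\infty*[w]+|w|_\infty*[w]\big)+[R].
\]
The sequences $[b]$, $|b|_\infty$ and $\tau^{-1}[R]$ are bounded by $C_N\la k\ra^{-N}$, by \eqref{eq:var} and \eqref{eq:bR}. Using \eqref{eq:conv} below and $S_A\le M+1$, we find
\begin{equation}\label{eq:Hvar}
\|[H^w]\|_Y\le C(1+S_A)S_Y\le CS_Y .
\end{equation}

Since $n\cdot\hat w=0$, the longitudinal part of the last equation in \eqref{eq:inter} reads $\delta\partial_t\hat r+\hat r=h$, where $h=-n\cdot\hat H^wn$. Extend $h$ by zero to $t<0$. Because $\hat r(0)=0$,
\[
\partial_t\hat r(t)=\frac1{\delta^2}\int_0^\infty e^{-\theta/\delta}\big(h(t)-h(t-\theta)\big)\,d\theta .
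\]
Dividing a shift into steps of length at most $\delta$ gives $\|h-h(\cdot-\theta)\|_1\le(\theta+\delta)[h]$ for every $\theta>0$. Hence $|\partial_tr|_1\le2[H^w]$, and \eqref{eq:Hvar} completes the proof.
\end{proof}

\subsection{A proof of \eqref{eq:upper}}
The difference $(\tilde q,\tilde v,\tilde V)=(q-r,v-w,V-W)$ solves \eqref{eq:err} with
\[
f=-\partial_tr,\qquad H=B(b,\tilde v)+B(w,\tilde v)+\tilde v\otimes\tilde v .
\]
Its initial shear defect is zero, and its initial acoustic defect is $D^*_\parallel$. Moreover, $\|\tilde v\|_{2,A}\le2$. Let $X_Y(t)$ be $\|\tilde q\|_{\infty,Y}+\epsilon^{-1/2}\|\tilde v\|_{\infty,Y}$ on $(0,t)$, and let
\[
\mathcal N=C\Big(\big\|\la k\ra^s|b|_2\big\|_A+\|w\|_{2,A}+\|\tilde v\|_{2,A}\Big),
\]
which is bounded on $(0,T)$. Divide \eqref{eq:L1} by $\sqrt\epsilon$, and use \eqref{eq:DD} and Proposition \ref{prop:inter}.

For $Y=A$, \eqref{eq:pb} shows that $X_A$ satisfies the hypothesis of Lemma \ref{lem:gron} with $X_0=C(\|D_\parallel\|_A+S_A)$. Hence
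\[
X_A(T)\le C\big(\|D_\parallel\|_A+S_A\big)\le C\big(1+\|D_\parallel\|_A\big).
\]
For general $Y$ we estimate the three terms of $H$ by \eqref{eq:pb}, \eqref{eq:pc} and \eqref{eq:pd}, respectively. The only contribution not of the form required in Lemma \ref{lem:gron} is
\[
C\epsilon^{-1/2}\|w\|_{2,Y}\|\tilde v\|_{\infty,A}\le CS_YX_A(T),
\]
and we include it in $X_0$. Thus
\[
X_Y(T)\le C\|D_\parallel\|_Y+C\big(1+\|D_\parallel\|_A\big)S_Y .
\]
Now $q=\tilde q+r$ with $\|r\|_{\infty,Y}\le\|\partial_tr\|_{1,Y}\le CS_Y$. Also $\sqrt\epsilon\,\kappa^{-1}|\partial_t\hat q|=\epsilon^{-1/2}|a|$, and $a=n\cdot\hat{\tilde v}$ because $w$ is solenoidal. Together with \eqref{eq:gal}, this proves \eqref{eq:upper}. \qed

\subsection{A proof of \eqref{eq:lower}}
We return to $(q,v,V)$ and put $G=B(u^*,v)+v\otimes v+R$. By \eqref{eq:vinf} we have $\|v\|_{\infty,A}\le C$, so Lemma \ref{lem:prod} gives
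\begin{equation}\label{eq:G}
\|G\|_{\infty,Y}\le C\big(S_Y+\sqrt\epsilon\|D_\parallel\|_Y\big).
\end{equation}
Fix $k\neq0$. From $\delta\dot\sigma+\sigma=n\cdot\hat Gn-i\kappa a$ we obtain
\begin{equation}\label{eq:sig}
\sigma(t)=\sigma(0)e^{-t/\delta}+\sigma_1(t),\qquad|\sigma_1(t)|\le|G|_\infty+\min\{1,t/\delta\}\kappa\|a\|_\infty .
\end{equation}
Let $t_0=\min\{\delta,1/(c\kappa)\}$, which is less than $T$ for small $\tau$. Then $\kappa t_0=\delta\nu_\parallel\le\min\{\sqrt\epsilon,\sqrt\delta\}$. Integrating $\dot a=-i\kappa(\hat q+\sigma)$ over $(0,t_0)$ gives
\begin{align*}
e^{-1}\kappa t_0|\sigma(0)|&\le2\|a\|_\infty+\kappa t_0\big(|q|_\infty+|G|_\infty\big)+\frac{(\kappa t_0)^2}\delta\|a\|_\infty\\
&\le3\|a\|_\infty+\sqrt\epsilon\big(|q|_\infty+|G|_\infty\big).
\end{align*}
Therefore $D^*_\parallel\le C(|q|_\infty+\epsilon^{-1/2}\|a\|_\infty+|G|_\infty)$. By \eqref{eq:gal}, \eqref{eq:DD} and \eqref{eq:G},
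\[
\|D_\parallel\|_Y\le C\big(\mathcal P_Y+S_Y+\sqrt\epsilon\|D_\parallel\|_Y\big).
\]
The last term is absorbed when $\epsilon$ is small. \qed

\subsection{A proof of Corollary \ref{cor:iff}}
The assumptions give $S_Y+\sqrt\epsilon\|D_\parallel\|_Y\to0$ for every $Y$, so both theorems apply on $[0,T]$. If \eqref{eq:iff} holds, then $\|D_\parallel\|_Y\to0$, because $\delta\nu_\parallel/\sqrt\epsilon\le\kappa\min\{1,\delta/\sqrt\epsilon\}$. Hence $\mathcal P_Y\to0$. By \eqref{eq:K} we also have $\mathcal K_\infty\to0$, which gives the last assertion of the corollary.

Conversely, suppose that $p\ed\to p^{NS}$ in $C([0,T];H^s)$ for every $s$. By \eqref{eq:gal}, \eqref{eq:vinf} and \eqref{eq:G}, the sequence
\[
\Xi=|q|_\infty+|G|_\infty+\kappa|v|_\infty
\]
tends to zero in every $H^s$. Fix $k\neq0$, and put
\[
\omega=\frac\kappa{\sqrt\epsilon},\qquad\beta=\delta\omega,\qquad\lambda=\frac{\beta^2}{1+\beta^2}\,\sigma(0).
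\]
We have $\partial_t^2\hat q+\omega^2\hat q=-\omega^2\sigma$ and $\partial_t\hat q(0)=-i\omega a(0)/\sqrt\epsilon$. By \eqref{eq:sig}, for $0\le t\le\pi/\omega$,
\[
\hat q(t)=(\hat q(0)+\lambda)\cos\omega t-\Big(\frac{ia(0)}{\sqrt\epsilon}+\frac\lambda\beta\Big)\sin\omega t-\lambda e^{-t/\delta}+O(\Xi),
\]
with an absolute implied constant. Adding the values at $\omega t=0$ and $\omega t=\pi$ gives $|\lambda|\le C\Xi$. The value at $\omega t=\pi/2$ then gives $\epsilon^{-1/2}|a(0)|\le C\Xi+|\lambda|/\beta$. Moreover,
\[
|\lambda|/\beta\le\min\{1,\beta\}|\sigma(0)|\le\big(2|\lambda|\,|\sigma(0)|\big)^{1/2}.
\]
The right side tends to zero in every $H^s$, because $\sigma(0)$ is bounded in every $H^s$. Since $\beta\ge\delta/\sqrt\epsilon$, $U^*(0)\to U_0^{NS}$ and $\dive v(0)=\dive u_0+O(\epsilon)$, we obtain the last two conditions in \eqref{eq:iff}. The first is immediate. \qed

\section{The proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

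Let $n$ be a unit vector parallel to a lattice vector, and put $\xi=n\cdot x$ and $\mu=m\cdot n$. We use data of the form
\[
(p_0,u_0,U_0)=\big(p_0(\xi),\ m+a_0(\xi)n,\ m\otimes m+\sigma_0(\xi)\,n\otimes n\big).
\]
By uniqueness the solution depends only on $(t,\xi)$. In this section, $p=p\ed$, $a=n\cdot(u\ed-m)$ and $\sigma=n\cdot(U\ed-m\otimes m)n$ are functions of $(t,\xi)$. They solve a closed system. Given $a$, the remaining components are determined by linear equations, so the solution exists as long as $a$ is bounded. In the variables
\[
\phi_\pm=p+\sigma\pm ca,\qquad\phi_0=(\delta\sigma-\epsilon p)/\tau,
\]
the closed system reads
\begin{equation}\label{eq:char}
(\partial_t\pm c\partial_\xi)\phi_\pm=\frac\Phi\delta,\qquad\partial_t\phi_0=\frac\Phi\tau,\qquad\Phi=a^2+2\mu a-\sigma,
\end{equation}
where
\[
a=\frac{\phi_+-\phi_-}{2c},\qquad\sigma=\phi_0+\frac{\phi_++\phi_-}{2\delta c^2}.
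\]

\begin{proof}[Proof of \textup{(i)}]
Lattice directions are dense, so we can choose $n$ with $\mu-\frac1{2\delta c}\ge\frac12(1-\Gamma^{-1})|m|$. At a signed wave number $\kappa$, the linear part of \eqref{eq:char} has the matrix $-i\kappa\operatorname{diag}(c,-c,0)+\mathsf B$. Here $\mathsf B$ does not depend on $\kappa$, and its diagonal entries are
\[
\Lambda_+,\quad\Lambda_-,\quad-\frac1\tau,\qquad\text{where}\quad\Lambda_\pm=\frac1{\delta c}\Big(\pm\mu-\frac1{2\delta c}\Big).
\]
Only $\Lambda_+$ is positive. As $|\kappa|\to\infty$, the real parts of the eigenvalues tend to these three numbers, and the eigenprojections tend to the coordinate projections.

Choose a large $\kappa_0$ with $\kappa_0n\in2\pi\mathbb Z^d$. Then the largest real part $\lambda$ of an eigenvalue at $\kappa_0$ satisfies $\lambda\ge\Lambda_+/2$. Moreover, the Duhamel kernel that maps a source in $\Phi$ to $a$ satisfies
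\[
|K(t,\kappa)|\le\frac2{\delta c}\,e^{3\lambda t/2}\qquad\text{for all }|\kappa|\ge\kappa_0 .
\]
Take as data the real part of the unstable eigenmode at $\kappa_0$. Normalize it so that the linear solution has $\|a^{\rm lin}(t)\|_A=\sqrt2\|a^{\rm lin}(t)\|_{L^2}=\theta e^{\lambda t}$, where $\theta>0$ is arbitrarily small. The nonlinear solution has wave numbers in $\kappa_0\mathbb Z$, and $a$ has zero mean. So, as long as $\|a(t)\|_A\le2\theta e^{\lambda t}$,
\[
\|a(t)-a^{\rm lin}(t)\|_A\le\frac2{\delta c}\int_0^te^{3\lambda(t-t')/2}\,4\theta^2e^{2\lambda t'}dt'\le\frac{16}{\delta c\lambda}\,\theta^2e^{2\lambda t}.
\]
By continuity this holds up to the time $t_*$ at which $\theta e^{\lambda t_*}=\delta c\lambda/64$. At that time
\[
\|a(t_*)\|_{L^2}\ge\Big(\frac1{\sqrt2}-\frac14\Big)\frac{\delta c\lambda}{64}\ge\frac{\delta c\lambda}{160}\ge\frac{(1-\Gamma^{-1})|m|}{640}.\qedhere
\]
\end{proof}

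\begin{proof}[Proof of \textup{(ii)}]
Take $m=0$ and $\xi=x_1$. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, $|\chi|\le1$ and $\int\chi=0$. For small $\ell$, let $a_0$ be the periodization of $\frac2{\delta c}\chi(\xi/\ell)$, and let $\phi_-=\phi_0=0$ at $t=0$. This means $p_0=a_0/(\epsilon c)$ and $\sigma_0=a_0/(\delta c)$. Thus $D_\perp=0$ and $\sqrt\epsilon D_\parallel\le3|\hat a_0|$, whence
\[
\mathcal K_\infty\le3\sum_{k\ne0}(\kappa^{-1}+\delta c)|\hat a_0|\le C_\chi+O(\ell|\log\ell|).
\]
Here $C_\chi$ depends only on $\chi$, and we take $K_0=C_\chi+1$. From now on, constants may depend on $\epsilon,\delta,L$, but not on $\ell$.

Suppose that the solution exists on $[0,T_1]$, $T_1=2(\delta c)^2$, with $|a|\le L$. Then $|\Phi|\le C(|\phi_+|+|\phi_-|+|\phi_0|)$, so all these functions are bounded uniformly in $\ell$. Consider the strip $\Sigma=\{\operatorname{dist}(\xi-ct,\mathbb Z)\le\ell\}$. Characteristics of speed $-c$ or $0$ spend a time $O(\ell)$ in $\Sigma$, and those of speed $c$ that start outside $\Sigma$ never enter it. Therefore
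\[
\Theta(t)=\|\phi_-(t)\|_{L^\infty}+\|\phi_0(t)\|_{L^\infty}+\|(\mathbf 1_{\Sigma^c}\phi_+)(t)\|_{L^\infty}
\]
satisfies $\Theta(t)\le C\ell+C\int_0^t\Theta$, and so $\Theta=O(\ell)$. By \eqref{eq:char}, the function $z(t)=\frac\delta2\phi_+(t,ct)$ then solves
\[
\dot z=\frac{z^2-z}{T_1}+O(\ell),\qquad z(0)=2 .
\]
For small $\ell$ this gives $\dot z\ge\frac9{10}(z^2-z)/T_1$. Hence $z$ becomes infinite by the time $\frac{10}9T_1\log2<T_1$, a contradiction.
\end{proof}

\section{Conclusions}\label{sec:concl}

The system \eqref{eq:relax} approximates both the velocity and the pressure of \eqref{eq:ns} however the two parameters tend to zero, and the best possible rate $\epsilon+\delta$ is attained. The scale $\delta\simeq\sqrt\epsilon$ still matters, for two reasons. Beyond it, an error in the initial longitudinal stress produces a pressure error of the same size. Also, a mean flow with $\Gamma>1$ makes the acoustic modes unstable, which rules out uniform-in-time estimates.

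Three questions remain outside our results. We do not treat the borderline $\Gamma\to1$. In Theorem \ref{thm:sharp}(ii) we prove unbounded amplification, but not blow-up of a single solution. Finally, we do not consider smooth acoustic data of order one in the velocity, for which only $\mathbb Pu\ed$ can be expected to converge uniformly in time.

\appendix
\section{Proofs of Lemmas \ref{lem:prod} and \ref{lem:gron}}

\begin{proof}[Proof of Lemma \ref{lem:prod}]
Apply H\"older's inequality in time to each term of $\widehat{fg}(k)=\sum_l\hat f(k-l)\hat g(l)$, and then Young's inequality in $k$. This gives \eqref{eq:pa}. With $\la k\ra^s\le C\la k-l\ra^s\la l\ra^s$ it gives \eqref{eq:pb}. The inequality $\la k\ra^s\le C(\la k-l\ra^s+\la l\ra^s)$ shows that
\begin{equation}\label{eq:conv}
\|x*x'\|_Y\le C\big(\|x\|_A\|x'\|_Y+\|x\|_Y\|x'\|_A\big)
\end{equation}
for any sequences $x,x'$, which implies \eqref{eq:pc}. For \eqref{eq:pd}, it suffices by symmetry to sum over $|l|\ge|k-l|$. There $\la k\ra^s\le C\la l\ra^s$, and we place the factor $\hat f(l)$ in $L^\infty_t$.
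\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gron}]
The function $\mathcal N$ is continuous. By Minkowski's inequality, the sum of $\mathcal N^2$ over disjoint intervals is at most $N_0^2$. So there is a partition $0=t_0<\dots<t_J=T'$ with $J\le1+4N_0^2$ and $\mathcal N(t_{j-1},t_j)\le\frac12$. The hypothesis gives $X(t_1)\le2X_0$ and $X(t_j)\le2X_0+2N_0X(t_{j-1})$, and we iterate.
\end{proof}

\section{Proofs of Lemmas \ref{lem:ac} and \ref{lem:sh}}

\begin{proof}[Proof of Lemma \ref{lem:ac}]
First let $f=0$. Put
\[
\zeta=q+\sigma,\qquad z=\sigma-2\mu a,\qquad E=\epsilon|q|^2+|a|^2+\delta|\sigma|^2,\qquad E_1=|a|^2+c^{-2}|\zeta|^2 .
\]
Then $E_1\le E$ by the Cauchy-Schwarz inequality, and $|4\mu\delta\re(\bar a\zeta)|\le\gamma E_1$. The equations give
\[
\dot a=-i\kappa\zeta,\qquad\delta\dot\sigma=-i\kappa a+h-z,\qquad\dot\zeta=-i\kappa c^2a+(h-z)/\delta .
\]
Hence $\frac12\dot E=\re\bar\sigma(h-z)$ and $\delta\frac d{dt}\re(\bar a\zeta)=\re\bar a(h-z)$. Combining them,
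\[
\frac12\frac d{dt}\big(E-4\mu\delta\re(\bar a\zeta)\big)=\re\bar z(h-z).
\]
It follows that
\begin{equation}\label{eq:B1}
\sup_tE+\|z\|_2^2\le C\big(E(0)+\|h\|_2^2\big).
\end{equation}

Next let $J=\im\big(\bar a(\delta\sigma-\frac\zeta{2c^2})\big)$. It satisfies $|J|\le\sqrt\delta E$ and
\[
\dot J=-\frac\kappa2E_1+\delta\kappa\re\big(\bar\zeta(2\mu a+z)\big)+\Big(1-\frac1{2\delta c^2}\Big)\im\big(\bar a(h-z)\big).
\]
Since $\delta c^2\ge1$, we deduce
\[
\frac{1-\gamma}2E_1\le-\frac{\dot J}\kappa+\sqrt{E_1}\Big(\delta c|z|+\frac{|h-z|}\kappa\Big).
\]
Both $\delta c$ and $\kappa^{-1}$ are at most $\nu_\parallel^{-1}$, and $\sqrt\delta/\kappa\le\delta c/\kappa\le\nu_\parallel^{-2}$. Integration and \eqref{eq:B1} give
\begin{equation}\label{eq:B2}
\nu_\parallel^2\int_0^TE_1\,dt\le C\big(E(0)+\|h\|_2^2\big).
\end{equation}

Now allow $f\ne0$, and also a source $g$ in the second equation of \eqref{eq:ac}. By \eqref{eq:B1}, \eqref{eq:B2}, Duhamel's formula and Minkowski's inequality, the left side of the asserted estimate is at most
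\begin{equation}\label{eq:B3}
C\big(\sqrt\epsilon|q(0)|+|a(0)|+\sqrt\delta|\sigma(0)|+\sqrt\epsilon\|f\|_1+\|g\|_1+\|h\|_2\big).
\end{equation}

To improve the weight of $\sigma(0)$, let $\rho=\sigma(0)e^{-t/\delta}$. The triple $(q,a,\sigma-\rho)$ solves the system with $g=-i\kappa\rho$, and $\|g\|_1\le\delta\kappa|\sigma(0)|$. The triple $(q+\rho,a,\sigma-\rho)$ solves it with $g=0$ and $f+\dot\rho$ in place of $f$, and $\|\rho\|_\infty+\|\dot\rho\|_1\le2|\sigma(0)|$. Applying \eqref{eq:B3} to these triples, we may replace $\sqrt\delta$ by
\[
\min\{\sqrt\delta,\delta\kappa,\sqrt\epsilon\}\le\sqrt2\,\delta\nu_\parallel .
\]
Finally, in Duhamel's formula $h(t')$ acts as the datum $\sigma=h(t')/\delta$. So $\|h\|_2$ may be replaced by $\nu_\parallel\|h\|_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sh}]
The preceding computation applies to each component of $(y,Z)$, with $q$ omitted, $c$ replaced by $\delta^{-1/2}$ and $2\mu$ replaced by $\mu$. This is permitted because $|\mu|\sqrt\delta\le|\mu|\delta c\le\gamma$. The weight $\nu_\parallel$ becomes $\nu_\perp$, and $\min\{\sqrt\delta,\delta\kappa\}=\delta\nu_\perp$. This proves the first estimate.

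For the second, start with $F=0$ on $(0,\infty)$. Now $E_1=E=|y|^2+\delta|Z|^2$. By \eqref{eq:B1} and \eqref{eq:B2},
\[
tE(t)\le C\int_0^tE\,dt'\le C\nu_\perp^{-2}E(0).
\]
So $E$ is halved after a time $C\nu_\perp^{-2}$, and iteration gives $\nu_\perp^2\|y\|_1\le C\sqrt{E(0)}$. Subtracting $Z(0)e^{-t/\delta}$ from $Z$ as before improves this to
\[
\nu_\perp^2\|y\|_1\le CD .
\]
If $\nu_\perp=\delta^{-1/2}$, then $[y]\le2\delta^{-1}\|y\|_1\le CD$ by \eqref{eq:var}. If $\nu_\perp=\kappa$, the equation for $Z$ gives
\[
\|\dot y\|_1=\kappa\|Z\|_1\le\kappa\delta|Z(0)|+\kappa(\kappa+|\mu|)\|y\|_1\le CD,
\]
and again $[y]\le CD$.

A source $F$ adds the time convolution $K*F$ to $y$, where $K$ is the first component of the solution with data $(0,1/\delta)$. We have just shown that $[K]\le C\nu_\perp$. Hence $[K*F]\le[K]\|F\|_1\le C\nu_\perp\|F\|_1$.
\end{proof}

\end{document}
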